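# A short proof of the moment obstructions for finitary codes between Bernoulli fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabor proved two theorems about a finitary factor map between i.i.d. fields on $\mathbb Z^d$ of equal entropy. If the coding radius has a finite moment of order $d/2$, the informational variances agree. If it has exponential tails, the marginals agree up to a permutation. We derive both from one elementary lemma, without the torus model on which the original proofs rest. The same lemma extends Schmidt's theorem on finite expected coding length to $\mathbb Z^d$, which Gabor left open.

## 1. Results

Let $p$ and $q$ be probability vectors on finite alphabets $A$ and $B$, with the same entropy $h$. We discard symbols of probability zero. Let $X$ be an i.i.d. field on $\mathbb Z^d$, $d\ge1$, with marginal $p$. Let $\phi$ be a measurable, translation-equivariant map such that $Y=\phi(X)$ is i.i.d. with marginal $q$.

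Write $Q_r=[-r,r]^d\cap\mathbb Z^d$. A pattern on $u+Q_n$ *forces* the symbol $b$ if $Y_u=b$ almost surely on the event that $X$ shows this pattern. The *coding radius* $R_u$ is the least $n$ for which the pattern of $X$ on $u+Q_n$ forces a symbol. The map is *finitary* if $R=R_0$ is almost surely finite. Put

$$\varepsilon_n=\mathbf P(R>n),\qquad \sigma_p^2=\operatorname{Var}(\log p(X_0)),\qquad \sigma_q^2=\operatorname{Var}(\log q(Y_0)).$$

If $\mathbf ER^a<\infty$ for some $a>0$, then $n^a\varepsilon_n\le \mathbf E[R^a;R>n]\to0$.

**Theorem A.** *If $\varepsilon_n=o(n^{-d/2})$, in particular if $\mathbf ER^{d/2}<\infty$, then $\sigma_p=\sigma_q$.*

**Theorem B.** *If $\varepsilon_n=O(n^{-j})$ for every $j$, in particular if $R$ has exponential tails, then $p$ is a permutation of $q$.*

**Theorem C.** *If $\mathbf ER^d<\infty$, then $\sum_a p(a)^s\le\sum_b q(b)^s$ for every real $s$. If there is also a factor map from $Y$ to $X$ (for example an inverse of $\phi$) whose coding radius has a finite $d$-th moment, then $p$ is a permutation of $q$.*

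### Previous work

For $d=1$, Keane and Smorodinsky [KS] showed that i.i.d. processes of equal entropy are finitarily isomorphic. Following Parry [P] and Krieger [K], Schmidt [S] showed that an isomorphism with finite expected coding radius in both directions exists only if $p$ is a permutation of $q$. Harvey and Peres [HP] showed that a factor map with $\mathbf ER^{1/2}<\infty$ forces $\sigma_p=\sigma_q$.

The Harvey–Peres argument fails for $d\geq2$. The boundary of a cube of side $L$ has size of order $L^{d-1}$, which is not negligible against fluctuations of order $L^{d/2}$. Gabor [G, Theorems 1.1 and 1.2] overcame this by moving the code to a finite torus. He proved Theorem A under the moment hypothesis and Theorem B under exponential tails. To our knowledge, these are the only previous proofs in all dimensions.

The output of the torus code need not be i.i.d., and much of the work in [G] goes into recovering its statistics through couplings. The first theorem uses a central limit estimate for that output, obtained by cutting the torus into $2^d+1$ pieces. The second uses a lemma for cutting the torus open around $k$ points, a comparison of $k$-th moments, and an induction on $k$.

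### What is new

For Theorems A and B, the contribution is the proof. We stay on $\mathbb Z^d$, where the output is exactly i.i.d., so none of the steps just listed is needed. Instead we show that the difference between the input and output information in a cube is nearly independent of the input deep inside the cube. We prove this by minimizing over that input. Theorem A then follows from Jensen's inequality and the ordinary central limit theorem, and Theorem B from an exponential tilt.

Theorem C answers the question in [G, §1] of whether Schmidt's theorem extends to $\mathbb Z^d$ with $d$-th moments.

Several ingredients have precedents. The cylinder bound (2) and the central limit bound (4) are those of [HP]. Gabor also removes a boundary term by using many blocks, in his case periodic copies of one block [G, Lemma 2.3]. Lowering an energy in many boxes at once is familiar from the study of lattice ground states; see [GT] for that setting.

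## 2. The lemma

Throughout, $\|\cdot\|$ is the $L^1$ norm. Let $M$ be the largest of the numbers $-\log p(a)$ and $-\log q(b)$. Define

$$\xi_u=-\log p(X_u),\qquad \eta_u=-\log q(Y_u),$$

$$S_r=\sum_{u\in Q_r}\xi_u,\qquad T_r=\sum_{u\in Q_r}\eta_u,\qquad D_r=S_r-T_r.$$

Each of $S_r$ and $T_r$ is a sum of i.i.d. variables with values in $[0,M]$ and mean $h$. In particular $\mathbf ED_r=0$.

Given $n\ge1$, put $\zeta_u=-\log q(b)$ if the input pattern on $u+Q_n$ forces $b$, and $\zeta_u=0$ if it forces no symbol. Set

$$g_u=\xi_u-\zeta_u,\qquad G_r=\sum_{u\in Q_r}g_u .$$

We suppress the dependence on $n$. The functions $\xi_u,\zeta_u,g_u$ are defined for *every* input $x\in A^{\mathbb Z^d}$, and depend only on its restriction to $u+Q_n$. Since $\zeta_u=\eta_u\mathbf 1\{R_u\le n\}$ almost surely,

$$\|\eta_u-\zeta_u\|\le M\varepsilon_n,\qquad \|G_r-D_r\|\le M\varepsilon_n|Q_r|. \tag{1}$$

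**Lemma.** *For $r\ge0$, let*

$$Z(x)=\min\{G_{r+n}(x') : x'=x\text{ outside }Q_r\}.$$

*Then $Z$ does not depend on the input in the "core" $Q_r$, and*

$$\|G_{r+n}-Z\|\le M\varepsilon_n|Q_{r+n}|.$$

*Proof.* The first assertion is clear. We have $Z\le G_{r+n}$, and $\mathbf EG_{r+n}\le M\varepsilon_n|Q_{r+n}|$ by (1). So it suffices to show that $\mathbf EZ\ge0$.

For any $x$ and $L$, the event that $X$ agrees with $x$ on $Q_{L+n}$ has probability $\exp(-S_{L+n}(x))$. On this event, $Y$ almost surely shows all the forced symbols in $Q_L$. The probability that $Y$ shows those symbols is $\exp(-\sum_{u\in Q_L}\zeta_u(x))$. Hence $S_{L+n}(x)\ge\sum_{u\in Q_L}\zeta_u(x)$, and so

$$G_L(x)\ge-M\,|Q_{L+n}\setminus Q_L|\qquad\text{for every }x. \tag{2}$$

For odd $m$, choose $L$ so that $Q_L$ is tiled by $m^d$ translates $v+Q_{r+n}$. The sum of $g_u$ over the tile centred at $v$ depends only on the input in $v+Q_{r+2n}$. This set does not meet the core $v'+Q_r$ of any other tile. By changing $X$ in the cores, we can therefore minimize all $m^d$ tile sums simultaneously.

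Each minimum has the law of $Z$. Applying (2) to the changed configuration and taking expectations gives

$$m^d\,\mathbf EZ\ge-M\,|Q_{L+n}\setminus Q_L|.$$

For fixed $r$ and $n$, the right side is $O(m^{d-1})$. Divide by $m^d$ and let $m\to\infty$. ∎

## 3. Proof of Theorem A

Fix an integer $K\ge1$, put $r=Kn$, and let $n\to\infty$. Take $Z$ from the lemma with core $Q_{r+n}$. Since $n^d\varepsilon_n=o(n^{d/2})$, the lemma and (1) show that

$$\|G_r-D_r\|,\qquad \|Z-D_{r+2n}\|,\qquad\text{and hence }|\mathbf EZ|$$

are all $o(n^{d/2})$.

The variable $G_r$ depends only on the input in the core, so it is independent of $Z$. Jensen's inequality gives $\|G_r-\mathbf EZ\|\le\|G_r-Z\|$. Therefore

$$\|D_r\|\le\|D_{r+2n}-D_r\|+o(n^{d/2})\le(\sigma_p+\sigma_q)\,|Q_{r+2n}\setminus Q_r|^{1/2}+o(n^{d/2}). \tag{3}$$

The last step is Cauchy–Schwarz, applied to the sums of $\xi_u-h$ and of $\eta_u-h$ over $Q_{r+2n}\setminus Q_r$.

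In the other direction, the triangle inequality and the central limit theorem give

$$\|D_r\|\ge\Big|\,\big\|S_r-\mathbf ES_r\big\|-\big\|T_r-\mathbf ET_r\big\|\,\Big|=\Big(\sqrt{2/\pi}\,|\sigma_p-\sigma_q|+o(1)\Big)|Q_r|^{1/2}. \tag{4}$$

(The first absolute moments converge because the normalized sums are bounded in $L^2$.)

Divide (3) and (4) by $|Q_r|^{1/2}$ and let $n\to\infty$:

$$\sqrt{2/\pi}\,|\sigma_p-\sigma_q|\le(\sigma_p+\sigma_q)\sqrt{(1+2/K)^d-1}.$$

Letting $K\to\infty$ gives $\sigma_p=\sigma_q$. ∎

## 4. Proof of Theorem B

Let

$$F_p(t)=\mathbf Ee^{t\xi_0}=\sum_ap(a)^{1-t},\qquad F_q(t)=\mathbf Ee^{t\eta_0}=\sum_bq(b)^{1-t}.$$

Distinct exponentials are linearly independent, so $F_p$ determines $p$ up to a permutation. Since $F_p(0)=F_q(0)=1$, it suffices to show that the real-analytic functions $\alpha=F_p'/F_p$ and $\beta=F_q'/F_q$ coincide. We will prove that

$$\alpha(n^{-d})-\beta(n^{-d})=O(\varepsilon_n). \tag{5}$$

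Here and below, implied constants depend only on $M$ and $d$. By the hypothesis, (5) makes $\alpha-\beta$ vanish to infinite order at $0$, and hence identically.

Let $\mathbf E_t$ denote expectation when the input is i.i.d. with marginal $p(a)^{1-t}/F_p(t)$, so that $\alpha(t)=\mathbf E_t\xi_0$. We apply $\mathbf E_t$ only to functions of finitely many input symbols. If $f$ depends only on the input in $Q_r$, then

$$\mathbf E_tf=\frac{\mathbf E[fe^{tS_r}]}{\mathbf E[e^{tS_r}]},\qquad \frac{d}{dt}\mathbf E_tf=\operatorname{Cov}_t(f,S_r).$$

Take $Z$ from the lemma with core $Q_n$, and let $0\le t\le n^{-d}$.

*Step 1: $\alpha(t)-\beta(t)=\mathbf E_tg_0+O(\varepsilon_n)$.* Since $|Z|\le M|Q_{2n}|$, the variables $tT_{2n}$ and $t(S_{2n}-Z)$ are uniformly bounded. Their $L^1$ distance is $t\|D_{2n}-Z\|=O(\varepsilon_n)$, by the lemma and (1). Since $Y$ is i.i.d., it follows that

$$\beta(t)=\frac{\mathbf E[\eta_0e^{tT_{2n}}]}{\mathbf E[e^{tT_{2n}}]}=\frac{\mathbf E[\zeta_0e^{t(S_{2n}-Z)}]}{\mathbf E[e^{t(S_{2n}-Z)}]}+O(\varepsilon_n).$$

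The factor $e^{t(S_{2n}-S_n-Z)}$ is independent of the input in $Q_n$, so it cancels from the last ratio. What remains is $\mathbf E_t\zeta_0=\alpha(t)-\mathbf E_tg_0$.

*Step 2: $\mathbf E_tg_0=O(\varepsilon_n)$.* Translation invariance gives $\operatorname{Cov}_t(g_0,\xi_u)=\operatorname{Cov}_t(g_{-u},\xi_0)$. Summing over $u\in Q_{2n}$, and using that $Z$ does not depend on $X_0$, we get

$$\frac d{dt}\mathbf E_tg_0=\operatorname{Cov}_t(g_0,S_{2n})=\operatorname{Cov}_t(G_{2n},\xi_0)=\operatorname{Cov}_t(G_{2n}-Z,\xi_0).$$

This is at most $M\,\mathbf E_t|G_{2n}-Z|$ in absolute value. The function $G_{2n}-Z$ depends only on the input in $Q_{3n}$. There the tilted law has density at most $e^{tM|Q_{3n}|}=O(1)$ with respect to the original law. By the lemma, the derivative is therefore $O(n^d\varepsilon_n)$. Now integrate from $0$, where $\mathbf Eg_0=O(\varepsilon_n)$ by (1).

The two steps, at $t=n^{-d}$, give (5). ∎

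## 5. Proof of Theorem C

As in the one-dimensional work of Krieger and Schmidt [K, S], we follow the effect of a finite change of the input.

Fix $r$, and obtain $X'$ from $X$ by resampling the symbols in $Q_r$ independently. Then $X'$ has the same law as $X$. Primes denote quantities computed from $X'$.

Let $W$ be the number of sites $u\notin Q_r$ for which $u+Q_{R_u}$ meets $Q_r$. At every other site outside $Q_r$ the forcing pattern is unchanged, so $Y'_u=Y_u$ almost surely. Hence, for every $n$,

$$|D_r-D_r'|\le MW+|D_{r+n}-D'_{r+n}|.$$

The function $Z$ of the lemma with core $Q_r$ takes the same value at $X$ and $X'$. Thus

$$\|D_{r+n}-D'_{r+n}\|\le4M\varepsilon_n|Q_{r+n}|,$$

which tends to $0$ as $n\to\infty$, because $\mathbf ER^d<\infty$. It follows that, almost surely,

$$|S_r'-T_r'|\le V:=|D_r|+MW.$$

The variable $V$ is a function of $X$, whereas $S'_r$ depends only on the fresh symbols. So they are independent, and Jensen's inequality gives, for every real $t$,

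$$F_q(t)^{|Q_r|}=\mathbf Ee^{tT_r'}\ge\mathbf Ee^{tS_r'}\;\mathbf Ee^{-|t|V}\ge F_p(t)^{|Q_r|}\,e^{-|t|\mathbf EV}. \tag{6}$$

Now let $r\to\infty$. We have $\|D_r\|\le(\sigma_p+\sigma_q)|Q_r|^{1/2}$. By stationarity and dominated convergence,

$$\frac{\mathbf EW}{|Q_r|}=\frac{\mathbf E|Q_{r+R}\setminus Q_r|}{|Q_r|}=\mathbf E\Big[\Big(1+\frac{2R}{2r+1}\Big)^d\Big]-1\longrightarrow0.$$

Thus $\mathbf EV=o(|Q_r|)$. Taking $|Q_r|$-th roots in (6) gives $F_p\le F_q$, which is the first assertion. A map in the other direction gives $F_q\le F_p$. Then $F_p=F_q$, and $p$ is a permutation of $q$. ∎

## References

[G] U. Gabor, *Moments of finitary factor maps between Bernoulli processes*, arXiv:2509.06018 (2025).

[GT] E. Garibaldi and P. Thieullen, *An ergodic description of ground states*, J. Stat. Phys. 158 (2015), 359–371.

[HP] N. Harvey and Y. Peres, *An invariant of finitary codes with finite expected square root coding length*, Ergodic Theory Dynam. Systems 31 (2011); arXiv:math/0309120.

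[K] W. Krieger, *On the finitary isomorphisms of Markov shifts that have finite expected coding time*, Z. Wahrsch. Verw. Gebiete 65 (1983), 323–328.

[KS] M. Keane and M. Smorodinsky, *Bernoulli schemes of the same entropy are finitarily isomorphic*, Ann. of Math. 109 (1979), 397–406.

[P] W. Parry, *Finitary isomorphisms with finite expected code lengths*, Bull. London Math. Soc. 11 (1979), 170–176.

[S] K. Schmidt, *Invariants for finitary isomorphisms with finite expected code lengths*, Invent. Math. 76 (1984), 33–40.
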